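# AN ELEMENTARY PROOF OF THE MIXING FORMULA FOR EDGE-REINFORCED RANDOM WALK

Claude

*Autonomous unpublished manuscript*

We give a short proof that edge-reinforced random walk on a finite graph is a mixture of reversible Markov chains, with the conjugate prior of Diaconis and Rolles as mixing measure. Loops and arbitrary positive initial weights are allowed. The normalizing constant is found by removing one vertex at a time. Each removal consists of completing a square and making a substitution in one variable.

**1. Introduction.** A Bayesian analysis of a reversible Markov chain calls for a prior on the edge weights of a graph. Diaconis and Rolles [3] proposed a conjugate family with explicit densities. Their main theorem ([3], Theorem 2.9) says that a chain drawn from such a prior has the law of an edge-reinforced random walk. Their formulas for posteriors and their method of simulation rest on it.

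For Pólya's urn, the corresponding theorem follows at once from Dirichlet's integral. This paper treats the reinforced walk in the same way, by evaluating the integral of the density directly.

The density is due to Coppersmith and Diaconis [2]. Keane and Rolles [6] derived it by counting paths and passing to a limit. The proof in [3] reduces graphs with loops to graphs without, and quotes that case from [9]. Further proofs appear in [8], in [10], which uses a process in continuous time, and in [1], which uses a martingale and Laplace's method.

The closest earlier work is by Sabot, Tarrès and Zeng [11]. They observed that the theorem follows once the density is known to have mass one. A computation from [10], Section 5, reduces this to an integral of Disertori, Spencer and Zirnbauer [5]. We keep both reductions and prove them in full. The difficulty lies in the last integral. In [11] it is deduced from an auxiliary integral over positive definite matrices with prescribed off-diagonal entries. Letac and Wesołowski [7] gave a shorter induction for the auxiliary integral, and the resulting proof is the simplest earlier one that we know. Besides that induction, it has to show that the inverse matrices have positive entries, construct a diffeomorphism between the two domains of integration, and compute its Jacobian.

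Our contribution is to dispense with the auxiliary integral, and with it all three of these steps. The integral of [5] reproduces itself when one vertex is removed, so it can be evaluated as it stands. Loops need no separate argument, and the matrix-tree theorem is not used.

Section 2 states the theorem and puts the density in a convenient form. The normalizing constant is computed in Section 3, where the proof of Proposition 3.1 is the new step. Section 4 deduces the theorem together with closure under sampling.

**2. The prior and the reinforced walk.** Let $G=(V,E)$ be a finite connected graph with at least one edge. We identify an edge with the set of its endpoints, so that $|e|=1$ for a loop and $|e|=2$ otherwise. Write $E_{\rm loop}$ for the set of loops, and put

$$m:=|E|,\qquad d:=|V|-1,\qquad l:=|V|+|E_{\rm loop}|.$$

For $x\in(0,\infty)^E$, let $x_v:=\sum_{e\ni v}x_e$, a loop being counted once. Let $Q_{v_0,x}$ be the law of the Markov chain which starts at $v_0$ and moves from $u$ to $v$ with probability $x_{\{u,v\}}/x_u$. Let $\sigma$ be the uniform probability measure on $\Delta:=\{x\in(0,\infty)^E:\sum_e x_e=1\}$. Empty determinants equal 1.

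2.1. *The densities.* Fix a spanning tree $T$ of the graph with its loops deleted. The remaining edges $e_1,\dots,e_r$ of that graph close cycles $c_1,\dots,c_r$ with $T$. Orient the cycles and the edges of $T$ in any way, and orient $e_i$ along $c_i$. Let $C_{ie}$ be $1$, $-1$ or $0$ according as $c_i$ crosses $e$ forward, backward or not at all. Define

$$A_{ij}(x):=\sum_{e}\frac{C_{ie}C_{je}}{x_e},\qquad 1\le i,j\le r.$$

DEFINITION 2.1. For $v_0\in V$ and $a\in(0,\infty)^E$, the prior density of [3] is

$$\phi_{v_0,a}(x):=Z_{v_0,a}^{-1}\,\frac{\prod_{e\notin E_{\rm loop}}x_e^{a_e-1/2}\prod_{e\in E_{\rm loop}}x_e^{a_e/2-1}}{x_{v_0}^{a_{v_0}/2}\prod_{v\ne v_0}x_v^{(a_v+1)/2}}\sqrt{\det A(x)},\tag{1}$$

where

$$Z_{v_0,a}:=\frac{\prod_{e\in E}\Gamma(a_e)}{\Gamma(\frac{a_{v_0}}2)\prod_{v\ne v_0}\Gamma(\frac{a_v+1}2)\prod_{e\in E_{\rm loop}}\Gamma(\frac{a_e+1}2)}\cdot\frac{(m-1)!\,\pi^{(l-1)/2}}{2^{1-l+\sum_e a_e}}.\tag{2}$$

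2.2. *Statement of the theorem.* The edge-reinforced random walk $(X_n)_{n\ge0}$ starts at $v_0$ with edge weights $a$. It leaves its current vertex along an incident edge chosen in proportion to the current weights. The chosen edge then gains weight 2 if it is a loop and weight 1 otherwise. Denote the law of the walk by $P_{v_0,a}$.

THEOREM 2.2. *For all $v_0\in V$ and $a\in(0,\infty)^E$, the measure $\phi_{v_0,a}\,d\sigma$ is a probability measure on $\Delta$, and every path $(v_0,\dots,v_n)$ in $G$ satisfies*

$$P_{v_0,a}(X_0=v_0,\dots,X_n=v_n)=\int_\Delta\prod_{i=1}^n\frac{x_{\{v_{i-1},v_i\}}}{x_{v_{i-1}}}\,\phi_{v_0,a}(x)\,d\sigma(x).\tag{3}$$

*Consequently, $P_{v_0,a}=\int_\Delta Q_{v_0,x}\,\phi_{v_0,a}(x)\,d\sigma(x)$.*

2.3. *Rewriting the density.* For $u\ne v$, write $x_{uv}:=x_{\{u,v\}}$, with the value 0 if there is no such edge. The *energy* of $g\in\mathbb R^V$ is

$$\mathcal E_x(g):=\sum_{\{u,v\}}x_{uv}(g_u-g_v)^2,$$

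summed over unordered pairs of distinct vertices. Setting $g_{v_0}=0$ gives a positive definite quadratic form in the other $d$ coordinates. Let $D(x)$ be the determinant of its symmetric matrix. Neither $\mathcal E_x$ nor $D(x)$ involves the loops. The following classical identity translates between the two determinants.

LEMMA 2.3. *We have $D(x)=\det A(x)\prod_{e\notin E_{\rm loop}}x_e$. In particular, $D(x)$ does not depend on $v_0$.*

PROOF. Let $g_{v_0}=0$, and let $y\in\mathbb R^T$ list the increments of $g$ along the tree edges. Match each $v\neq v_0$ with its tree edge toward $v_0$, and order the vertices by tree distance from $v_0$. Then $g\mapsto y$ is triangular with determinant $\pm1$.

Put $M:=(C_{ie})_{i\le r,\,e\in T}$, $R:=\operatorname{diag}(x_e)_{e\in T}$ and $S:=\operatorname{diag}(x_{e_i})_{i\le r}$, so that $A(x)=S^{-1}+MR^{-1}M^\top$. Increments around a cycle sum to zero, so the increment of $g$ along $e_i$ is $-(My)_i$. Thus the energy has matrix $R+M^\top SM$ in the coordinates $y$. Since $\det(I+KL)=\det(I+LK)$,

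$$D(x)=\det R\,\det(I+SMR^{-1}M^\top)=\det R\,\det S\,\det A(x).\qquad\square$$

To treat loops and other edges together, set

$$\alpha_e:=\frac{|e|a_e}{2},\qquad\beta_{v_0}:=\frac{a_{v_0}}2,\qquad\beta_v:=\frac{a_v+1}2\quad(v\ne v_0).$$

By Lemma 2.3, $\phi_{v_0,a}=\psi_{v_0,a}/Z_{v_0,a}$, where

$$\psi_{v_0,a}(x):=\sqrt{D(x)}\,\prod_{e\in E}x_e^{\alpha_e-1}\prod_{v\in V}x_v^{-\beta_v}.\tag{4}$$

Each loop contributes to (2) the factor $2^{1-a_e}\sqrt\pi\,\Gamma(a_e)/\Gamma(\frac{a_e+1}2)$, which is $\Gamma(a_e/2)$ by the duplication formula. Hence

$$Z_{v_0,a}=(m-1)!\,(2\sqrt\pi)^d\,\frac{\prod_{e\in E}\Gamma(\alpha_e)|e|^{-\alpha_e}}{\prod_{v\in V}\Gamma(\beta_v)}.\tag{5}$$

**3. The normalizing constant.** In this section $f$ ranges over the vectors in $(0,\infty)^V$ with $f_{v_0}=1$, and $df:=\prod_{v\ne v_0}df_v$. All integrands are nonnegative, so Tonelli's theorem justifies every change in the order of integration.

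We need the classical integral

$$2\int_0^\infty e^{-(s-b/s)^2}\,ds=\sqrt\pi\qquad(b>0).\tag{6}$$

To verify it, substitute $s\mapsto b/s$ in one of the two copies of the integral. The left side becomes $\int_0^\infty e^{-(s-b/s)^2}(1+b/s^2)\,ds=\int_{\mathbb R}e^{-t^2}dt$.

3.1. *Removing a vertex.* The next proposition is the identity of [5], usually written in the variables $-\log f_v$.

PROPOSITION 3.1. *Let $w_{uv}=w_{vu}\ge0$ be given for distinct $u,v\in V$, and suppose that the pairs with $w_{uv}>0$ form a connected graph on $V$. Put $x_{uv}:=w_{uv}/(f_uf_v)$. Then*

$$\int e^{-\mathcal E_x(f)}\sqrt{D(x)}\,df=\pi^{d/2}.\tag{7}$$

PROOF. We use induction on $d$. For $d=0$ both sides are 1. For $d\ge1$, pick a vertex $z\ne v_0$. Below, $u$ and $v$ range over $V':=V\setminus\{z\}$, and $f',g'$ denote restrictions to $V'$. Set

$$h:=\sum_u x_{uz},\qquad x'_{uv}:=x_{uv}+\frac{x_{uz}x_{vz}}h\quad(u\neq v).$$

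Completing the square in $g_z$ gives, for every $g\in\mathbb R^V$,

$$\mathcal E_x(g)=h\Big(g_z-\frac1h\sum_u x_{uz}g_u\Big)^2+\mathcal E_{x'}(g').\tag{8}$$

Taking the expression in parentheses as a coordinate in place of $g_z$ is a linear change of determinant one. Therefore

$$D(x)=h\,D(x').\tag{9}$$

Now hold $f'$ fixed and replace the variable $f_z$ by

$$s:=f_z\sqrt h.$$

Since $s^2=f_z\sum_u w_{uz}/f_u$ is a fixed positive multiple of $f_z$, the variable $s$ runs over $(0,\infty)$, and $df_z/f_z=2\,ds/s$. That is, $\sqrt h\,df_z=2\,ds$.

Put $b:=\sum_u w_{uz}>0$. Then $\sum_u x_{uz}f_u=b/f_z$, so for $g=f$ the first term on the right of (8) is $(s-b/s)^2$. By (8) and (9), the left side of (7) equals

$$2\int_0^\infty e^{-(s-b/s)^2}\left[\int e^{-\mathcal E_{x'}(f')}\sqrt{D(x')}\,df'\right]ds.\tag{10}$$

In the variables $(f',s)$, the definition of $x'$ reads

$$x'_{uv}=\frac{w'_{uv}}{f_uf_v},\qquad w'_{uv}:=w_{uv}+\frac{w_{uz}w_{vz}}{s^2}.\tag{11}$$

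For fixed $s$, the weights $w'$ do not depend on $f'$. Their graph is connected, since any two neighbors of $z$ are now joined. By the induction hypothesis, the bracket in (10) equals $\pi^{(d-1)/2}$ for every $s$. Formula (6) finishes the proof. $\square$

As an illustration, take the triangle on $\{1,2,3\}$ with $v_0=1$. Removing vertex 3 leaves one edge, of weight $w'=w_{12}+w_{13}w_{23}/s^2$. Removing vertex 2 then turns (7) into

$$4\int_0^\infty e^{-(s-(w_{13}+w_{23})/s)^2}\int_0^\infty e^{-(t-w'/t)^2}\,dt\,ds=\pi.$$

REMARK 3.2. Identity (8) is the star-mesh transformation of electrical networks. The weights (11) also arise in the triangular decomposition of [11], where $s^2$ corresponds to the first pivot, and (6) is used in both [7] and [11]. Disertori, Merkl and Rolles [4] show, building on the distribution constructed in [11], that restricting the model of [5] to a subset of vertices gives a mixture of models of the same kind. The proof above obtains a one-vertex version of this property from (8) alone, so that it can be used to establish the normalization.

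3.2. *Integrating over the edge weights.* As for Dirichlet's integral, we evaluate an integral over an orthant in two ways. This is the computation of [10], Section 5, read backward and with loops included.

PROPOSITION 3.3. *For all $v_0\in V$ and $a\in(0,\infty)^E$, we have $\int_\Delta\phi_{v_0,a}\,d\sigma=1$.*

PROOF. Abbreviate $\psi:=\psi_{v_0,a}$, and consider

$$J:=\int\!\!\int_{(0,\infty)^E}\sqrt{D(x)}\,\prod_{e\in E}x_e^{\alpha_e-1}\prod_{v\in V}\Big(f_v^{a_v}e^{-x_vf_v^2}\Big)\,dx\,df.$$

*Integrating first over $f$.* For $v\ne v_0$, the integral over $f_v$ is $\frac12\Gamma(\beta_v)x_v^{-\beta_v}$. Thus

$$J=2^{-d}\prod_{v\ne v_0}\Gamma(\beta_v)\int_{(0,\infty)^E}\psi(x)\,x_{v_0}^{\beta_{v_0}}e^{-x_{v_0}}\,dx.$$

Write $x=ty$ with $t>0$ and $y\in\Delta$, so that $dx=t^{m-1}dt\,d\sigma(y)/(m-1)!$. The determinant $D$ is homogeneous of degree $d$, and $\sum_v\beta_v=\sum_e\alpha_e+d/2$. Hence $\psi(ty)=t^{-m}\psi(y)$. The integral over $t$ now gives $\Gamma(\beta_{v_0})$, and

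$$J=\frac{\prod_{v\in V}\Gamma(\beta_v)}{2^d\,(m-1)!}\int_\Delta\psi\,d\sigma.\tag{12}$$

*Rescaling the edge weights.* For fixed $f$, replace each $x_e$ by $w_e:=x_ef_uf_v$, where $e=\{u,v\}$ and $u=v$ for a loop. Then $dx_e/x_e=dw_e/w_e$, and

$$\prod_e x_e^{\alpha_e}\prod_v f_v^{a_v}=\prod_e w_e^{\alpha_e},\qquad\sum_v x_vf_v^2=\mathcal E_x(f)+\sum_e|e|w_e.$$

Both identities hold edge by edge; the second uses $f_u^2+f_v^2=(f_u-f_v)^2+2f_uf_v$. By Proposition 3.1,

$$\begin{aligned}J&=\int_{(0,\infty)^E}\prod_e\Big(w_e^{\alpha_e-1}e^{-|e|w_e}\Big)\left[\int e^{-\mathcal E_x(f)}\sqrt{D(x)}\,df\right]dw\\&=\pi^{d/2}\prod_e\Gamma(\alpha_e)|e|^{-\alpha_e}.\end{aligned}\tag{13}$$

Comparing (12) and (13) with (5) gives $\int_\Delta\psi\,d\sigma=Z_{v_0,a}$. $\square$

**4. Closure under sampling and proof of the theorem.** It remains to see how the density changes when the walk takes a step; compare [1] and [11].

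PROPOSITION 4.1. *Let $e=\{v_0,v_1\}\in E$, and let $a'$ be the weights obtained from $a$ after one traversal of $e$. Then*

$$\frac{x_e}{x_{v_0}}\,\phi_{v_0,a}(x)=\frac{a_e}{a_{v_0}}\,\phi_{v_1,a'}(x).\tag{14}$$

PROOF. Whether or not $e$ is a loop, $a'_v=a_v+\mathbf 1_{\{v=v_0\}}+\mathbf 1_{\{v=v_1\}}$. Since $2\beta_v=a_v+1-\mathbf 1_{\{v=v_0\}}$, passing from $(v_0,a)$ to $(v_1,a')$ raises $\beta_{v_0}$ by 1 and leaves the other $\beta_v$ unchanged. It also raises $\alpha_e$ by 1 and leaves the other edge exponents unchanged. So (4) is multiplied by $x_e/x_{v_0}$, while (5) is multiplied by $\alpha_e/(|e|\beta_{v_0})=a_e/a_{v_0}$. $\square$

PROOF OF THEOREM 2.2. The first assertion is Proposition 3.3. The factor $a_e/a_{v_0}$ in (14) is the probability that the reinforced walk steps from $v_0$ to $v_1$. Let $a^{(n)}$ be the weights after the walk has followed $(v_0,\dots,v_n)$. Applying (14) at each step of this path gives

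$$\prod_{i=1}^n\frac{x_{\{v_{i-1},v_i\}}}{x_{v_{i-1}}}\;\phi_{v_0,a}(x)=P_{v_0,a}(X_0=v_0,\dots,X_n=v_n)\;\phi_{v_n,a^{(n)}}(x).\tag{15}$$

Integrate over $\Delta$. By Proposition 3.3, $\phi_{v_n,a^{(n)}}$ has integral one, and (3) follows. A law on infinite paths is determined by the probabilities of finite initial paths, which gives the last assertion. $\square$

REMARK 4.2. Identity (15) is Bayes' rule. It shows that the posterior density after observing $(v_0,\dots,v_n)$ is $\phi_{v_n,a^{(n)}}$, which is Proposition 4.1 of [3].
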